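\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsopn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{conj}{Conjecture}
\newtheorem{prob}{Problem}

\renewcommand{\Re}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Undecidability of Borsuk numbers]{On the undecidability of Borsuk numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{$k$-fold Borsuk number} $a_k(S)$ of a bounded set $S$ is the least number of sets of smaller diameter that cover $S$ $k$ times. We prove that for every fixed $n\geq 179$, no algorithm decides whether Borsuk's conjecture holds for a given semialgebraic convex body of constant width in $\Re^n$. To do this, we show that every set $S\subset\Re^n$ lies in a body $C$ of constant width, given by an explicit formula, such that $a_k(C)=\max\{a_k(S),2k+n-1\}$ for every $k$. We also construct bodies of constant width with Borsuk number greater than $1.1^{\sqrt n}$ whose fractional Borsuk number is two, the same as that of a ball.
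\end{abstract}

\maketitle

\section{Introduction}

A question raised by Borsuk \cite{B33} in 1933 became known in the following form.

\begin{conj}[Borsuk]
Any bounded subset of $\Re^n$ with at least two points can be split into $n+1$ parts of smaller diameter.
\end{conj}

The statement is true for $n\leq 3$ and, by a theorem of Hadwiger \cite{H45}, for smooth convex bodies. Kahn and Kalai \cite{KK93} refuted it with finite sets that need $1.2^{\sqrt n}$ parts for large $n$; for a recent improvement of this bound, see \cite{AKKR26}. In 2026 a compact counterexample was found in dimension nine \cite{O26}, while in dimension four six parts are known to suffice (cf.\ \cite{T26}).

Since the conjecture fails, one would like to know for which sets it holds. Bodies of constant width are the central case, as every set lies in such a body of the same diameter. In the plane, Boltyanskii described the sets that need three parts (cf.\ \cite{BMS97}). Hujter and L\'angi \cite{HL14} extended his description to multiple covers, and introduced the following quantities.

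\begin{defn}\label{defn:main}
Let $S\subset\Re^n$ have diameter $d>0$. The \emph{$k$-fold Borsuk number} $a_k(S)$ is the least $m$ for which there are $m$ not necessarily distinct sets of diameters less than $d$ such that each point of $S$ lies in at least $k$ of them. The \emph{Borsuk number} of $S$ is $a(S)=a_1(S)$, and its \emph{fractional Borsuk number} is $a_{frac}(S)=\inf_k a_k(S)/k$.
\end{defn}

Our main aim is to prove that in high dimensions there is no effective description of the sets satisfying Borsuk's conjecture.

In Section~\ref{sec:width} we assign to every set $S$ a body of constant width containing it, and determine all its $k$-fold Borsuk numbers in terms of those of $S$. This extends a planar theorem of \cite{HL14} to every dimension. In Section~\ref{sec:undecidable} we prove that no algorithm computes $a_k$ for semialgebraic sets, and that for every $n\geq 179$ it is undecidable whether a semialgebraic body of constant width in $\Re^n$ is a counterexample to Borsuk's conjecture. In Section~\ref{sec:fractional} we show that counterexamples may also escape every counting argument and every test on finite subsets: there are compact sets with superpolynomial Borsuk number whose fractional Borsuk number is two and whose diameter graph is bipartite. These results concern individual sets. They do not improve the known bounds on the largest Borsuk number in $\Re^n$, and do not settle the question in \cite{HL14} on the largest $k$-fold Borsuk numbers, to which we return in Section~\ref{sec:remarks}.

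Throughout, $n\geq 2$, $\B^n$ is the closed unit ball centered at the origin $o$, and $\Sph^{n-1}=\bd\B^n$. For a compact set $S$, we let $E(S)$ denote the compact set of the endpoints of its diameters. We begin with three remarks.

\begin{rem}\label{rem:compact}
The sets in Definition~\ref{defn:main} may be replaced by their closures, or by small open neighborhoods. Thus it suffices to consider compact sets $S$. A compact subset of $S$ has diameter less than $\diam S$ if, and only if, it does not contain both endpoints of any diameter of $S$.
\end{rem}

\begin{rem}\label{rem:HL}
The following facts are proved in \cite{HL14}. The sequence $a_k(S)$ is subadditive, and hence $a_k(S)/k\to a_{frac}(S)$. We have $a_k(S)=a_k(\bd S)\geq 2k$. If $C\subset\Re^n$ is a convex body of constant width, then $a_k(C)\geq 2k+n-1$.
\end{rem}

\begin{rem}\label{rem:join}
Call a compact set $Z$ of unit vectors \emph{acute} if $\langle x,y\rangle\geq 0$ for all $x,y\in Z$, and let $b(Z)$ be the least number of sets of diameters less than $\sqrt2$ that cover $Z$. If an acute set $Z$ contains an orthogonal pair, then $\diam Z=\sqrt 2$ and $b(Z)=a(Z)$. If $Z_1,\ldots,Z_l$ are acute sets in pairwise orthogonal subspaces, then their union $Z$ is acute, and $b(Z)=\sum b(Z_i)$, since no set of diameter less than $\sqrt2$ meets two of them.
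\end{rem}

We also need some notions from graph theory. The \emph{$k$-fold chromatic number} $\chi_k(G)$ is the least number of independent sets covering each vertex of $G$ at least $k$ times, and $\chi=\chi_1$. In the \emph{diameter graph} $G_S$, two points of $S$ are adjacent if their distance is $\diam S$. For finite $S$ we have $a_k(S)=\chi_k(G_S)$. In the \emph{product} $G\times H$, the vertices $(x,u)$ and $(y,v)$ are adjacent if $xy$ is an edge of $G$ and $uv$ is an edge of $H$.

\section{Convex bodies of constant width}\label{sec:width}

For a strictly convex body $K$ and $u\in\Sph^{n-1}$, let $h_K(u)$ be the support function of $K$, and let $x_K(u)$ be the point of $K$ with $\langle x_K(u),u\rangle=h_K(u)$. This point depends continuously on $u$. A boundary point is \emph{singular} if it has more than one outer unit normal. A body $C$ of constant width is strictly convex, and its diameters are the segments $[x_C(u),x_C(-u)]$.

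For a compact set $Z\subset\Re^n$ of diameter one, set
\[
P(Z)=\bigcap_{z\in Z}(z+\B^n),\qquad Q(Z)=\bigcap_{p\in P(Z)}(p+\B^n).
\]
These are strictly convex bodies, and $Z\subseteq Q(Z)\subseteq P(Z)$. We recall a result from \cite{M84}.

\begin{thm}[Maehara]\label{thm:Maehara}
For every $u\in\Sph^{n-1}$, we have $h_{P(Z)}(u)+h_{Q(Z)}(-u)=1$. In particular, $\frac12(P(Z)+Q(Z))$ is a body of constant width one that contains $Z$.
\end{thm}

Since no point of $P(Z)$ is farther than one from a point of $Q(Z)$, it follows that
\begin{equation}\label{eq:opposite}
x_{P(Z)}(-u)=x_{Q(Z)}(u)-u.
\end{equation}

Let $S\subset \Re^n$ be a compact set of diameter one, and write $P=P(S)$ and $Q=Q(S)$. We modify Maehara's construction as follows. Let $L=\frac13(P+2Q)$. Then $S\subseteq L$, and by Theorem~\ref{thm:Maehara} the width of $L$ in the direction $u$ is
\begin{equation}\label{eq:width}
1-\tfrac13\left(h_P(u)-h_Q(u)\right)\leq 1.
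\end{equation}
Thus $\diam L=1$. For $z\in L$, let $r(z)=\frac12\left(1-\max_{z'\in L}|z-z'|\right)$, and set
\[
L'=\bigcup_{z\in L}\left(z+r(z)\B^n\right),\qquad C(S)=\tfrac12\left(P(L')+Q(L')\right).
\]
As $r(z)+r(z')\leq 1-|z-z'|$, the compact set $L'$ has diameter one. Hence $C(S)$ is a body of constant width one containing $S$. The main result of this section is the following.

\begin{thm}\label{thm:completion}
Let $S\subset\Re^n$ be a compact set of diameter one.
\begin{itemize}
\item[(1)] For every $k$, we have $a_k(C(S))=\max\{a_k(S),2k+n-1\}$.
\item[(2)] If $S$ lies in only one body $C$ of constant width one, then $a_k(S)=a_k(C)$ for every $k$.
\end{itemize}
\end{thm}

By Remark~\ref{rem:HL}, no body of constant width one containing $S$ has a smaller $k$-fold Borsuk number than the value in (1). The planar case of (2) is Theorem~2 of \cite{HL14}.

The proof rests on three lemmas. Bodies of constant width with few singular points were studied by Falconer \cite{F81}. We prove what we need directly, since in Section~\ref{sec:undecidable} it is important that $C(S)$ is given by a formula.

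\begin{lem}\label{lem:hull}
Every singular point of $Q(Z)$ belongs to $Z$.
\end{lem}

\begin{proof}
The outer unit normals at a singular point $q$ contain an open arc of a great circle. By \eqref{eq:opposite}, $q-w\in\bd P(Z)$ for every $w$ in this arc. Fix a point $w_0$ of the arc, and choose $z\in Z$ with $|q-w_0-z|=1$. Along the arc, the function
\[
|q-w-z|^2=|q-z|^2+1-2\langle w,q-z\rangle
\]
attains its maximum, one, at $w_0$. Its second derivative there, with respect to arc length, is $2\langle w_0,q-z\rangle$. Hence $\langle w_0,q-z\rangle\leq 0$, which yields $1\geq|q-z|^2+1$, and $q=z$.
\end{proof}

\begin{lem}\label{lem:singular}
Every singular point of $C(S)$ belongs to $E(S)$.
\end{lem}

\begin{proof}
Write $C=C(S)$ and $Q'=Q(L')$, and assume that $x_C(u)=x_C(v)$ with $u\neq v$. Since $\frac12Q'$ is a Minkowski summand of $C$, the point $z=x_{Q'}(u)$ is also equal to $x_{Q'}(v)$. By Lemma~\ref{lem:hull}, $z\in L'$. A singular point of $Q'$ lies in no ball of positive radius contained in $Q'$. Therefore $z\in L$ and $r(z)=0$; that is, $z=x_L(w)$ for some direction $w$ in which $L$ has width one. By \eqref{eq:width}, $h_P(w)=h_Q(w)$. Thus $x_P(w)=x_Q(w)=z$, and in particular $z\in Q$.

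Since $z\in L\subseteq Q'$, we have
\[
\tfrac13\left(h_P(u)+2h_Q(u)\right)=h_L(u)=\langle z,u\rangle\leq h_Q(u)\leq h_P(u).
\]
Hence $\langle z,u\rangle=h_Q(u)=h_P(u)$, and the same holds for $v$. So $z$ is a singular point of $Q$, and $z\in S$ by Lemma~\ref{lem:hull}. As $z\in\bd P$, some point of $S$ is at unit distance from $z$, which means that $z\in E(S)$. Finally, $z\in C\subseteq P$ and $\langle z,u\rangle=h_P(u)$ imply that $x_C(u)=z$.
\end{proof}

The next lemma is a relative version of Hadwiger's argument with the Gauss map.

\begin{lem}\label{lem:extension}
Let $C=C(S)$ and $m\geq a_k(S)$. Assume that
\begin{itemize}
\item[(a)] $m\geq 2k+n-1$, or
\item[(b)] every diameter of $C$ has an endpoint in $E(S)$.
\end{itemize}
Then $a_k(C)\leq m$.
\end{lem}

\begin{proof}
Let $E=E(S)$, and let $E_1,\ldots,E_m\subseteq E$ be compact sets of diameters less than one that cover $E$ $k$-fold. Each point of $E$ is at unit distance from another point of $E$, and so it lies in at most $m-k$ of these sets. By compactness, there is a $\delta>0$ such that the sets $E_i+2\delta\B^n$ have diameters less than one, and no point lies in more than $m-k$ of them. The sets $V_i=E_i+\delta\B^n$ cover $E+\delta\B^n$ $k$-fold.

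Let $A_i=\{u\in\Sph^{n-1}:x_C(u)\in V_i\}$. Choose a smooth function $\varphi_i:\Sph^{n-1}\to[0,1]$ that is equal to one on $A_i$, and vanishes whenever $x_C(u)\notin E_i+2\delta\B^n$. Since $|x_C(u)-x_C(-u)|=1$, the values $\varphi_i(u)$ and $\varphi_i(-u)$ are never both positive. Define the odd map $\psi:\Sph^{n-1}\to[-1,1]^m$ by $\psi_i(u)=\varphi_i(u)-\varphi_i(-u)$. Then $\psi_i=1$ on $A_i$, and $\psi(u)$ has at most $m-k$ positive and at most $m-k$ negative coordinates.

For $y\in\Re^m$, let $\alpha(y)$ be the $k$th largest, and $\beta(y)$ the $k$th smallest coordinate of $y$. As $m\geq 2k$, we have $\alpha(y)\geq\beta(y)$. By the previous paragraph,
\begin{equation}\label{eq:alphabeta}
-1\leq\beta(\psi(u))\leq 0\leq\alpha(\psi(u))\leq 1.
\end{equation}
We claim that there is an odd continuous map $\psi'$, differing from $\psi$ by less than $\frac14$ in each coordinate, such that $\alpha(\psi'(u))>\beta(\psi'(u))$ for every $u$.

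In case (b), for each $u$ we have $\alpha(\psi(u))=1$ or $\beta(\psi(u))=-1$, and we may take $\psi'=\psi$. In case (a), the equality $\alpha(y)=\beta(y)$ forces $m-2k+2\geq n+1$ coordinates of $y$ to coincide. Such vectors lie in finitely many linear subspaces of codimension $n$. The map $(u,\Lambda)\mapsto\psi(u)+\Lambda u$, where $\Lambda$ runs over the $m\times n$ matrices, is a submersion. By the parametric transversality theorem, for almost every $\Lambda$ the map $\psi'(u)=\psi(u)+\Lambda u$ is transversal to these subspaces. Its domain has dimension $n-1$, and thus it misses them. Choosing a small $\Lambda$ with this property proves the claim.

Now set
\[
\Phi_i(u)=\psi'_i(u)-\tfrac12\left(\alpha(\psi'(u))+\beta(\psi'(u))\right).
\]
Each $\Phi_i$ is odd, because $\alpha(-y)=-\beta(y)$. By \eqref{eq:alphabeta}, the subtracted term is less than $\frac34$, and so $\Phi_i>0$ on $A_i$. By the claim and compactness, there is an $\eta>0$ such that for every $u$, we have $\Phi_i(u)\geq\eta$ for at least $k$ values of $i$. Hence the compact sets
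\[
W_i=(V_i\cap C)\cup\{x_C(u):\Phi_i(u)\geq\eta,\ \dist(x_C(u),E)\geq\delta\}
\]
cover $\bd C$ $k$-fold.

Observe that $x_C(u)\in W_i$ implies $\Phi_i(u)>0$. Indeed, if $x_C(u)\in V_i$, then $u\in A_i$. Otherwise $x_C(u)\notin E$, and by Lemma~\ref{lem:singular} the only outer unit normal at this point is $u$, so that $\Phi_i(u)\geq\eta$. Since $\Phi_i$ is odd, $W_i$ never contains both $x_C(u)$ and $x_C(-u)$. Thus $\diam W_i<1$, and $a_k(C)=a_k(\bd C)\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Part (1) follows from Remark~\ref{rem:HL} and case (a) of Lemma~\ref{lem:extension}.

In (2) we have $C=C(S)$. For every $p\in P$, the set $S\cup\{p\}$ has diameter one, and so it lies in a body of constant width one. Therefore $C=P$. We verify condition (b). Assume that $x=x_C(u)$ is not in $E(S)$. As $x\in\bd P$, there is a point $s\in S$ with $|x-s|=1$, and $x-s$ is an outer normal of $C$ at $x$. By Lemma~\ref{lem:singular}, $x-s=u$; that is, $s=x_C(-u)$. Then $s\in S\cap\bd P=E(S)$, as required.
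\end{proof}

\section{The Borsuk numbers of semialgebraic sets}\label{sec:undecidable}

By a \emph{semialgebraic set} we mean a subset of $\Re^n$ defined by a finite Boolean combination of polynomial inequalities with integer coefficients. Such a set is given to an algorithm by its defining formula. By the Tarski--Seidenberg theorem (cf.\ \cite{BPR06}), a definition that also uses quantifiers over the reals can be converted algorithmically to this form. In particular, if $S$ is a compact semialgebraic set of diameter one, then $C(S)$ is semialgebraic, and a formula for it can be computed from a formula for $S$.

We prove the following two theorems.

\begin{thm}\label{thm:main}
Let $n\geq179$ be fixed. There is no algorithm that decides, for a given semialgebraic convex body $C\subset\Re^n$ of constant width, whether $C$ can be split into $n+1$ parts of smaller diameter.
\end{thm}

\begin{thm}\label{thm:kfold}
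Let $k\geq1$ be fixed. There is no algorithm that decides, for a given compact semialgebraic set $S\subset\Re^{4k+15}$, whether $a_k(S)\leq2k+2$. This holds even if $S$ is known to be acute and to contain an orthogonal pair.
\end{thm}

The connection between covers and maps into spheres is classical (cf.\ \cite{Ma03}). We use it to encode an extension problem, and rely on the following special case of Theorem~1.1 of \cite{CKMVW14}.

\begin{thm}[\v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'\i nek and Wagner]\label{thm:CKMVW}
There is no algorithm that, given a finite simplicial complex $X$ of dimension at most four, a subcomplex $A$, and a simplicial map $f$ from $A$ to a fixed triangulation of $\Sph^2$, decides whether $f$ extends to a continuous map $X\to\Sph^2$.
\end{thm}

By Steinitz's theorem, we may realize the fixed triangulation as the boundary of a convex polytope with rational vertices that contains $o$ in its interior. This boundary is a retract of $\Re^3\setminus\{o\}$. Thus we may regard $f$ as a simplexwise linear map $A\to\Re^3\setminus\{o\}$, and ask for an extension $X\to\Re^3\setminus\{o\}$.

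Let $m=2k+2$, and let $Y\subset\Re^m$ be the open set of the vectors with at least $k$ positive and at least $k$ negative coordinates. We identify $\Re^3$ with the space of polynomials $\pi$ of degree at most two. Following the usual proof of Gale's lemma on hemispheres (cf.\ \cite{Ma03}), we define the linear map $\gamma:\Re^3\to\Re^m$ by $\gamma(\pi)_i=(-1)^i\pi(i)$.

\begin{lem}\label{lem:Gale}
The map $\gamma$ sends $\Re^3\setminus\{o\}$ into $Y$. Furthermore, $f$ extends to a continuous map $X\to\Re^3\setminus\{o\}$ if, and only if, $\gamma\circ f$ extends to a continuous map $X\to Y$.
\end{lem}

\begin{proof}
Assume that $\gamma(\pi)$ has fewer than $k$ positive coordinates, and list $k+3$ indices of nonpositive coordinates in increasing order. The $k+2$ gaps between them add up to at most $2k+1$, so at least three gaps are equal to one. Hence there are four indices $i_1<i_2<i_3<i_4$ in the list with alternating parities. In the identity
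\[
\sum_{j=1}^4\frac{\pi(i_j)}{\prod_{l\neq j}(i_j-i_l)}=0,
\]
valid for polynomials of degree at most two, no two terms have opposite signs. Thus $\pi$ has four roots, and $\pi=0$. The same argument applied to $-\pi$ completes the proof of the first assertion. The `only if' part of the second one follows.

For $y\in Y$, set $\mu(y)=\min_{3\leq i\leq m}(-1)^iy_i$. Define $\rho:Y\to\Re^2\cup\{\infty\}=\Sph^2$ by $\rho(y)=(y_1,y_2)/\mu(y)$ if $\mu(y)>0$, and $\rho(y)=\infty$ otherwise. A point of $Y$ has at most two zero coordinates, so $\mu(y)=0$ implies $(y_1,y_2)\neq(0,0)$. Therefore $\rho$ is continuous.

The map $\rho\circ\gamma$ is constant on open rays from $o$. The preimage of $(0,0)$ is the ray of the polynomial $(t-1)(t-2)$, and near this ray we have $\rho(\gamma(\pi))=(-\pi(1),\pi(2))/\pi(3)$, which is a local homeomorphism on the sphere of rays. Hence $\rho\circ\gamma$ has degree $\pm1$, and has a homotopy inverse $\tau$. If $\Phi:X\to Y$ extends $\gamma\circ f$, then the restriction of $\tau\circ\rho\circ\Phi$ to $A$ is homotopic to $f$. By the homotopy extension property of $(X,A)$, the map $f$ extends.
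\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kfold}]
Let $X$, $A$ and $f$ be given, where we may assume that $A\neq\emptyset$. We embed $X$ in $\Re^9$ by placing its vertices at the points $(j,j^2,\ldots,j^9)$, $j=1,2,\ldots$. Note that all coordinates of the points of $X$ are positive. Let $F:X\to\Re^m$ be the simplexwise linear map that agrees with $\gamma\circ f$ on $A$, and vanishes at the vertices outside $A$. Define $g,h:X\to\Re^m$ by
\[
g_i(x)=\max\{F_i(x),0\}+\dist(x,A),\qquad h_i(x)=\max\{-F_i(x),0\}+\dist(x,A).
\]
For a $k$-element set $I\subset\{1,\ldots,m\}$, let $\mathbf 1_I$ be its characteristic vector. In the space $\Re^m\times\Re^m\times\Re^9\times\Re\times\Re=\Re^{4k+15}$, consider the vectors
\begin{align*}
v_I&=(\mathbf 1_I,\ 0,\ 0,\ 0,\ 0),\\
p(x)&=(g(x),\ g(x),\ x,\ |x|^2,\ 1),\\
q(x)&=(h(x),\ -h(x),\ -2x,\ 1,\ |x|^2),
\end{align*}
where $x\in X$. We have $\langle p(x),q(x')\rangle=|x-x'|^2$, while $\langle p(x),p(x')\rangle$ and $\langle q(x),q(x')\rangle$ are at least one. Hence all inner products are nonnegative, and the orthogonal pairs are exactly the following:
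\begin{itemize}
\item $v_I$ and $v_J$, where $I\cap J=\emptyset$;
\item $p(x)$ and $q(x)$, where $x\in X$;
\item $v_I$ and $p(x)$, where $x\in A$ and $F_i(x)\leq0$ for all $i\in I$;
\item $v_I$ and $q(x)$, where $x\in A$ and $F_i(x)\geq0$ for all $i\in I$.
\end{itemize}
We rescale all these vectors to unit length, keep their names, and let $S$ be the set they form. Then $S$ is a compact, acute semialgebraic set, and a formula for it can be computed from $X$, $A$ and $f$. By Theorem~\ref{thm:CKMVW} and Lemma~\ref{lem:Gale}, it suffices to show that $a_k(S)\leq m$ if, and only if, $\gamma\circ f$ extends to a continuous map $X\to Y$.

First, let $\Phi:X\to Y$ be such an extension. By compactness, there is an $\eta>0$ such that every $\Phi(x)$ has $k$ coordinates that are at least $\eta$, and $k$ coordinates that are at most $-\eta$. The compact sets
\[
S_i=\{v_I:i\in I\}\cup\{p(x):\Phi_i(x)\geq\eta\}\cup\{q(x):\Phi_i(x)\leq-\eta\}
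\]
cover $S$ $k$-fold. Since $\Phi=F$ on $A$, none of them contains an orthogonal pair. Thus $a_k(S)\leq m$.

Conversely, assume that $a_k(S)\leq m$. Take a $k$-fold cover of $S$ by relatively open sets $U_1,\ldots,U_m$ without orthogonal pairs. Each family $\{I:v_I\in U_i\}$ is intersecting, and the sizes of these families add up to at least $k\binom mk=m\binom{m-1}{k-1}$. As $m>2k$, the Erd\H os--Ko--Rado theorem \cite{EKR61} says that an intersecting family has at most $\binom{m-1}{k-1}$ members, with equality only if it consists of all $k$-sets containing one element, called its center. Hence each of our families has a center, and each $I$ belongs to exactly $k$ families. If $w_j$ is the number of families with center $j$, then $\sum_{j\in I}w_j=k$ for every $I$, and so $w_j=1$ for every $j$. After relabeling the sets $U_i$, we have $v_I\in U_i$ exactly when $i\in I$.

Define
\[
\Phi_i(x)=\dist(p(x),S\setminus U_i)-\dist(q(x),S\setminus U_i).
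\]
Since $p(x)$ and $q(x)$ are orthogonal, at most one of the two terms is nonzero. Therefore $\Phi$ is a continuous map from $X$ to $Y$.

Let $x\in A$ and $\Phi_i(x)>0$; that is, $p(x)\in U_i$. We claim that $F_i(x)>0$. If not, then, as $F(x)$ has at least $k$ negative coordinates, there is a $k$-set $I$ containing $i$ on which $F(x)$ is nonpositive. Then $v_I$ and $p(x)$ are orthogonal points of $U_i$, a contradiction. In the same way, $\Phi_i(x)<0$ implies $F_i(x)<0$. Hence the segment $[\Phi(x),F(x)]$ lies in $Y$ for every $x\in A$. So $\gamma\circ f$ is homotopic in $Y$ to the restriction of $\Phi$ to $A$, and by the homotopy extension property it extends to $X$.
\end{proof}

To move the threshold from four to $n+1$, we use the counterexample in \cite{O26}.

\begin{thm}[OpenAI]\label{thm:nine}
The set $J=\{uu^T:u\in\Sph^3\}$, with the Frobenius metric, cannot be covered by ten sets of diameters less than $\diam J=\sqrt2$.
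\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\langle uu^T,vv^T\rangle=\langle u,v\rangle^2$, the set $J$ is an acute semialgebraic set in the $10$-dimensional space of symmetric $4\times4$ matrices, and $b(J)\geq11$. Cover $J$ by finitely many open balls of radius $\frac12$ with rational centers, and delete these balls from $J$ one by one. Each deletion decreases $b$ by at most one, and at the end nothing is left. Thus there is an acute semialgebraic set $J_0\subset\Re^{10}$ with $b(J_0)=11$. We fix such a set.

Let $S\subset\Re^{19}$ be an acute semialgebraic set containing an orthogonal pair. Place $S$, sixteen copies of $J_0$, and $n-179$ single unit vectors in pairwise orthogonal subspaces of $\Re^n$, and let $Z$ be their union. By Remark~\ref{rem:join},
\[
a(Z)=a(S)+176+(n-179)=a(S)+n-3.
\]
Let $C=C(Z/\sqrt2)$. This is a semialgebraic body of constant width in $\Re^n$, computable from $S$. By Theorem~\ref{thm:completion},
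\[
a(C)=\max\{a(S)+n-3,\ n+1\}.
\]
Hence $a(C)\leq n+1$ if, and only if, $a(S)\leq4$. The assertion follows from the case $k=1$ of Theorem~\ref{thm:kfold}.
\end{proof}

\section{Sets with fractional Borsuk number two}\label{sec:fractional}

The counterexamples in \cite{KK93} and \cite{AKKR26} are obtained by bounding the size of a subset of smaller diameter, and so they have large fractional Borsuk numbers as well. A Euclidean ball has $a=n+1$ and $a_{frac}=2$. We show that the gap can be much larger.

\begin{thm}\label{thm:fractional}
Let $S\subset\Re^n$ be a finite set of diameter one on a sphere of radius $R<1/\sqrt2$, and let $K$ be a positive integer. Then there is a compact set $T\subset\Re^{3n+6}$ such that
\begin{itemize}
\item[(1)] $a_k(T)=a_k(S)$ for every $k\leq K$;
\item[(2)] $a_{frac}(T)=2$, and $G_T$ is bipartite.
\end{itemize}
Furthermore, for every $\varepsilon>0$ there is a finite set $T\subset\Re^{3n+6}$ satisfying {\rm(1)} and $a_{frac}(T)<2+\varepsilon$.
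\end{thm}

A related result is the construction of diameter graphs with large girth and large chromatic number by Buci\'c and Davies \cite{BD23}. Our proof is based on the following lemma, which allows us to delete diameters by a small perturbation.

\begin{lem}\label{lem:embedding}
Let $S$ be as in Theorem~\ref{thm:fractional}. There is a continuous map $z:S\times[0,1]^2\to\Re^{3n+6}$ such that $|z(x,s,t)-z(x',s',t')|\leq1$ for all arguments, with equality if, and only if, $|x-x'|=1$ and $(t-s')(t'-s)=0$.
\end{lem}

\begin{proof}
Let the sphere be centered at $o$, and set $\kappa=1-2R^2>0$. Consider the following functions of $(s,t)$:
\[
p=st,\qquad f=\left(s^2,\ t^2,\ 2p,\ (1-p)s,\ (1-p)t\right),\qquad g=(1+p)(s,t).
\]
We use a prime to denote the value at $(s',t')$. Squaring the identity $(t-s')(t'-s)=ss'+tt'-p-p'$, we obtain
\begin{equation}\label{eq:square}
(t-s')^2(t'-s)^2=\langle f,f'\rangle-\langle g,g'\rangle+p^2+p'^2.
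\end{equation}
Choose $\lambda>0$ so small that the formula
\[
\omega^2=1-\lambda^2\left(2R^2|g|^2/\kappa+|f|^2+2p^2\right)
\]
defines a positive function $\omega$ on $[0,1]^2$. Set
\[
\xi=\left(\omega,\ \frac{\lambda g}{\sqrt\kappa}\right)\in\Re^3,\qquad
\zeta=\left(\sqrt{\frac\kappa2}\,(\omega-1),\ \frac{\lambda f}{\sqrt2}\right)\in\Re^6,
\]
and $z(x,s,t)=(\xi\otimes x,\zeta)$. Let $D=1-|x-x'|^2$. Since $2\langle x,x'\rangle=D-\kappa$, we have
\[
|z-z'|^2=R^2|\xi|^2+|\zeta|^2+R^2|\xi'|^2+|\zeta'|^2+\kappa\langle\xi,\xi'\rangle-2\langle\zeta,\zeta'\rangle-D\langle\xi,\xi'\rangle.
\]
By \eqref{eq:square},
\[
\kappa\langle\xi,\xi'\rangle-2\langle\zeta,\zeta'\rangle=\kappa(\omega+\omega'-1)+\lambda^2(p^2+p'^2)-\lambda^2(t-s')^2(t'-s)^2.
\]
The definition of $\omega$, together with $R^2+\kappa/2=1/2$, gives
\[
R^2|\xi|^2+|\zeta|^2+\kappa\left(\omega-\tfrac12\right)+\lambda^2p^2=\tfrac12 .
\]
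Combining these equalities, we obtain
\[
|z-z'|^2=1-\lambda^2(t-s')^2(t'-s)^2-D\langle\xi,\xi'\rangle.
\]
As $D\geq0$ and $\langle\xi,\xi'\rangle>0$, the assertion follows.
\end{proof}

The \emph{arc graph} $\delta H$ of a graph $H$ has the ordered pairs $(s,t)$ of adjacent vertices of $H$ as its vertices, and $(s,t)$ is adjacent to $(s',t')$ if $t=s'$ or $t'=s$. The two parts of the next lemma go back to Harner and Entringer \cite{HE72} and to Hajnal \cite{Ha85}, respectively.

\begin{lem}\label{lem:graphs}
Let $G$ and $H$ be finite graphs.
\begin{itemize}
\item[(1)] We have $\chi(H)\leq2^{\chi(\delta H)}$.
\item[(2)] If $\chi_k(G\times H)\leq m$ and $\chi(H)>2^{m\card V(G)}$, then $\chi_k(G)\leq m$.
\end{itemize}
\end{lem}

\begin{proof}
Given a proper coloring of $\delta H$, assign to each vertex $s$ of $H$ the set of the colors of the pairs $(s,t)$. If $s$ and $t$ are adjacent, then the color of $(s,t)$ is in the set of $s$ but not in that of $t$. This proves (1).

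For (2), take a $k$-fold cover of $G\times H$ by $m$ independent sets, and let $c(x,s)$ be the set of the indices of those containing $(x,s)$. There are at most $2^{m\card V(G)}$ different functions $c(\cdot,s)$, so two adjacent vertices of $H$ yield the same function. This function assigns disjoint sets to adjacent vertices of $G$, and thus $\chi_k(G)\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
Let $N=2^{a_K(S)\card S}$ and $M=2^N$. By Lov\'asz's theorem \cite{L78}, the Kneser graph of the $r$-subsets of a $(2r+d)$-set has chromatic number $d+2$, while its $r$-fold chromatic number is at most $2r+d$. Using this and (2) of Lemma~\ref{lem:graphs} with $k=1$, we choose successively Kneser graphs $\Gamma_1,\Gamma_2,\ldots$ and integers $r_1,r_2,\ldots$ such that for every $j$, the graph $H_j=\Gamma_1\times\cdots\times\Gamma_j$ satisfies $\chi(H_j)>M$, and $\chi_{r_j}(\Gamma_j)<(2+1/j)r_j$. By (1) of the same lemma, $\chi(\delta H_j)>N$.

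We identify the compact space $V=\prod_jV(\Gamma_j)$ with a Cantor set in $[0,1]$, and write $s_j$ for the $j$th coordinate of $s\in V$. Let $W\subset[0,1]^2$ be the compact set of the pairs $(s,t)\in V^2$ such that $s_j$ and $t_j$ are adjacent in $\Gamma_j$ for every $j$. We set $T=z(S\times W)$, where $z$ is the map in Lemma~\ref{lem:embedding}. Then $T$ is a compact set of diameter one.

If $S'\subseteq S$ has diameter less than one, then so does $z(S'\times W)$. Hence $a_k(T)\leq a_k(S)$. Similarly, if $I$ is an independent set of $\Gamma_j$, then the compact set $z(S\times\{(s,t)\in W:s_j\in I\})$ contains no pair at unit distance. Hence $a_k(T)\leq\chi_k(\Gamma_j)$ for all $j$ and $k$, which yields $a_{frac}(T)=2$. A cycle of length $2l+1$ in $G_T$ would force $a_k(T)\geq k(2l+1)/l$ for every $k$. So $G_T$ is bipartite, and (2) holds.

Now let $k\leq K$ and $m=a_k(T)$, so that $m\leq a_K(S)$. Take a $k$-fold cover of $T$ by $m$ open sets of diameters less than one. For a vertex $e$ of $\delta H_j$, let $W_e$ be the set of the pairs in $W$ whose first $j$ coordinates are given by $e$. The diameters of these sets tend to zero uniformly as $j\to\infty$. By the Lebesgue number lemma, if $j$ is large, then each set $z(\{x\}\times W_e)$, $x\in S$, is contained in at least $k$ members of the cover. We assign the indices of these members to the vertex $(x,e)$ of $G_S\times\delta H_j$.

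If $e$ and $e'$ are adjacent, then there are pairs $(s,t)\in W_e$ and $(s',t')\in W_{e'}$ with $t=s'$ or $t'=s$. Indeed, for each $l>j$ we may fix an edge of $\Gamma_l$, and let $s_l=t'_l$ and $t_l=s'_l$ be its endpoints. By Lemma~\ref{lem:embedding}, it follows that adjacent vertices of $G_S\times\delta H_j$ receive disjoint sets of indices. Thus $\chi_k(G_S\times\delta H_j)\leq m$, and (2) of Lemma~\ref{lem:graphs} gives $a_k(S)\leq m$. This proves (1).

For the last assertion, fix $j>1/\varepsilon$, identify $V(H_j)$ with a subset of $[0,1]$, and take $T=z(S\times V(\delta H_j))$. Then $a_k(T)=\chi_k(G_S\times\delta H_j)$ for every $k$. As above, this is at most $\chi_k(\Gamma_j)$, and it is equal to $a_k(S)$ for $k\leq K$.
\end{proof}

\begin{cor}\label{cor:fractional}
If $n$ is sufficiently large, then there is a convex body $C\subset\Re^n$ of constant width with $a_{frac}(C)=2$ and $a(C)>1.1^{\sqrt n}$.
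\end{cor}

\begin{proof}
Let $d=\lfloor(n-6)/3\rfloor$. For large $d$, Kahn and Kalai \cite{KK93} constructed a finite set $S\subset\Re^d$ with $a(S)\geq1.2^{\sqrt d}$, which is an orbit of a group of coordinate permutations. Rescale it to diameter one. Being an orbit, $S$ lies on the boundary of its circumscribed ball, whose radius is less than $1/\sqrt2$ by Jung's theorem. Let $T\subset\Re^n$ be the compact set of diameter one constructed for Theorem~\ref{thm:fractional} with $K=1$, and let $C=C(T)$. Then $a(C)\geq1.2^{\sqrt d}$, which exceeds $1.1^{\sqrt n}$ for large $n$, as $1.2^{1/\sqrt3}>1.11$. By Theorem~\ref{thm:completion} and Remark~\ref{rem:HL}, $a_k(C)/k=\max\{a_k(T),2k+n-1\}/k$ tends to two.
\end{proof}

\section{An additional remark}\label{sec:remarks}

Let $a_k(n)$ be the largest $k$-fold Borsuk number of a set in $\Re^n$. Hujter and L\'angi \cite{HL14} asked whether $a_k(n)$ is equal to $ka_1(n)$, or at least of the same order. Kalai \cite{K15} asked whether $a_1(n)$ is attained by a finite set. We do not answer either question. However, Theorem~\ref{thm:fractional} shows that a positive answer cannot come from comparing $a(S)$ with $a_k(S)/k$, or with the chromatic numbers of the finite subgraphs of $G_S$, for each set $S$ separately.

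In any dimension in which Borsuk's conjecture is true, the decision problem in Theorem~\ref{thm:main} is trivial. This leads to the following question.

\begin{prob}
What is the smallest $n$ for which it is undecidable whether a semialgebraic set in $\Re^n$ satisfies Borsuk's conjecture? Is it the smallest dimension in which the conjecture fails?
\end{prob}

\end{document}
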